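# Kesten's theorem without linearity: tail estimates for stochastic fixed point equations in several dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $V\stackrel{\mathcal D}{=}F(V)$ in $[0,\infty)^d$, where the random map $F$ is close at infinity to a nonlinear random map that preserves order and is homogeneous of degree one. We prove that $V$ has an exact multivariate Pareto tail. The moment and nonarithmeticity conditions are those that Kesten imposed on nonnegative matrices, and the irreducibility condition is weaker than his. No convexity, density, minorization or contraction of directions is assumed. We identify the constants and decide exactly when the limit is nonzero. Applications include a multivariate form of Letac's Model E, and Cramér–Lundberg asymptotics for stochastic games and min–max networks. The theorem fails if the orthant is replaced by a circular cone. We also treat maps that do not preserve order but have a smooth transition law.

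*Keywords:* stochastic fixed point equations, Kesten's theorem, nonlinear Perron–Frobenius theory, implicit renewal theory, almost periodic functions.

## 1. Introduction

### 1.1. Background and the problem

The stationary law of a recursion $V_n=F_n(V_{n-1})$, driven by i.i.d. random maps, solves the stochastic fixed point equation (SFPE)
$$V\stackrel{\mathcal D}{=}F(V),\qquad F\text{ independent of }V. \tag{1.1}$$
For $F(x)=Ax+B$ with a random nonnegative matrix $A$, Kesten (1973) proved that
$$\mathbf P(|V|>u)\sim Cu^{-\xi}\quad\text{as }u\to\infty. \tag{1.2}$$
Goldie (1991) showed that in one dimension it suffices for $F(x)$ to be close to $Ax$ for large $x$. Collamore and Vidyashankar (2013) then obtained a computable expression for $C$ for such nonlinear recursions.

The behavior of $F$ at infinity is described by the homogeneous map $H(x)=\lim_{t\to\infty}F(tx)/t$. On the half-line, $H$ is automatically linear. In higher dimensions it need not be, and a maximum or minimum of two coordinates already makes it nonlinear. There is then no product of random matrices behind the recursion. The purpose of this paper is to prove (1.2), and to identify $C$, in this situation.

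### 1.2. Two motivating recursions

Letac's Model E is the map $x\mapsto A\max(D,x)+B$. A version with $d$ interacting components and two opposing controls $a,b$, each with finitely many values, is
$$F(x)_i=\max_a\min_b\Big(\sum_jA^{ab}_{ij}\max(D_j,x_j)+\zeta_i^{ab}\Big)^+,\qquad A^{ab}_{ij}\ge0. \tag{1.3}$$
It includes Kesten's recursion and the ruin equation with stochastic investments.

The second example extends Lindley's equation:
$$Z\stackrel{\mathcal D}{=}T(Z)^+,\qquad T(z)_i=\max_a\min_b\Big(r_i^{ab}+\sum_jp^{ab}_{ij}z_j\Big). \tag{1.4}$$
Here $T$ is the Shapley operator of a zero-sum game with random payoffs $r$ and transition probabilities $p$. The positive part allows the maximizer to stop. With $V=e^Z$, estimate (1.2) becomes a Cramér–Lundberg estimate for the value of the game.

### 1.3. Related work and the method

For linear recursions with invertible matrices, (1.2) is proved by Alsmeyer and Mentemeier (2012) and Guivarc'h and Le Page (2016). Collamore and Mentemeier (2018) extend the Collamore–Vidyashankar formula to nonnegative matrices.

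Exact tails for nonlinear recursions are known when $H$ is a linear similarity (Mirek, 2011), and on the real line, where $H$ has two slopes (Cline, 2007; Alsmeyer, Brofferio and Buraczewski, 2023). For more general maps there are moment criteria (Cline and Pu, 2004), bounds on the tail index (Alsmeyer, 2016), and estimates on the logarithmic scale (Toomey, 2002; Lelarge, 2008). Merlet proved a renewal theorem for order-preserving homogeneous maps with the memory loss property, which requires some composition to send all directions to a single one. We know of no earlier proof of (1.2) for general order-preserving homogeneous $H$ in dimension $d\ge2$.

We keep two classical devices: Kesten's change of measure by an eigenfunction, and Goldie's comparison of $F(V)$ with $H(V)$. The usual next step is the Markov renewal theorem of Kesten (1974) or a spectral gap, verified by showing that different initial directions merge. Here they need not merge. For instance, the map $x\mapsto A\,(x\vee\varepsilon|x|\mathbf 1)$, with $A>0$ scalar, makes every nonzero vector strictly positive and yet fixes a continuum of directions.

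Instead we prove a Lundberg inequality for the difference of two orbits. It implies that the renewal function is asymptotically almost periodic in $\log u$. The nonzero frequencies are then excluded by a theorem on periods from nonlinear Perron–Frobenius theory.

The results are stated in Section 2 and illustrated in Section 3. Section 4 states the renewal theory, Section 5 deduces the main theorems from it, and Section 6 proves it. Section 7 treats maps that do not preserve order.

## 2. Statement of results

### 2.1. Order-preserving maps and the chain of supports

Let $K=[0,\infty)^d$ with the coordinatewise order and the maximum norm, and let $S=\{x\in K:|x|=1\}$. For $J\subset[d]=\{1,\dots,d\}$, let $\mathbf 1_J$ be the indicator vector of $J$, and put $\mathbf 1=\mathbf 1_{[d]}$ and $\operatorname{supp}x=\{i:x_i>0\}$.

Let $H:K\to K$ be a random continuous map such that
$$H(tx)=tH(x)\ \ (t\ge0),\qquad x\le y\ \Rightarrow\ H(x)\le H(y).$$
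Let $F$ be a jointly measurable random map of a Borel set $\mathcal X\subset K$ into itself. A solution of (1.1) takes values in $\mathcal X$. Let $L\ge1$ and $B\ge0$ be random variables, and let $(F_n,H_n,L_n,B_n)$ be i.i.d. copies of $(F,H,L,B)$, all independent of $V$. Set
$$\Pi_n=H_n\circ\cdots\circ H_1,\qquad M_n=L_1\cdots L_n,\qquad \Lambda(s)=\lim_{n\to\infty}\frac1n\log\sup_{x\in S}\mathbf E|\Pi_nx|^s.$$
The supremum is attained at $x=\mathbf 1$ and is submultiplicative in $n$. Our first two hypotheses are as follows.

$(H_1)$ There is $\xi>0$ such that $\Lambda(\xi)=0$ and $\Lambda(s)<0$ for some $s\in(0,\xi)$.

$(H_2)$ $\mathbf E[L^\xi\log L]<\infty$, $\mathbf E[B^\xi]<\infty$, and for some $\theta\in(0,1]$,
$$|\Pi_nx-\Pi_ny|\le M_n|x-y|^\theta\quad(|x|,|y|\le1,\ n\ge1),$$
$$|F(x)-H(x)|\le B(1+|x|)^{1-\theta}\quad(x\in\mathcal X).$$

The first inequality holds whenever $H$ is $L$-Lipschitz. It always implies $|Hx|\le L|x|$.

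Two vectors with the same support are bounded by multiples of each other, so their images under $H$ have the same support. Thus $\operatorname{supp}\Pi_nx$ is a Markov chain on the subsets of $[d]$, absorbed at $\emptyset$. Boolean reductions of this kind are familiar in the deterministic theory; see Akian, Gaubert and Hochart (2015).

For a communicating class $\mathcal C$ of nonempty sets, put
$$a_n(\mathcal C)=\max_{J\in\mathcal C}\mathbf E\big[|\Pi_n\mathbf 1_J|^\xi;\ \operatorname{supp}\Pi_n\mathbf 1_J\in\mathcal C\big].$$
Since $x\le|x|\mathbf 1_{\operatorname{supp}x}$, this sequence is submultiplicative. Either it decays exponentially, or $a_n(\mathcal C)\ge1$ for all $n$. In the second case we call $\mathcal C$ *critical*. We show in Section 6.1 that at least one class is critical.

$(H_3)$ Exactly one class is critical.

From now on $\mathcal C$ denotes this class. A set $J$ is called *live* if the chain of supports started at $J$ can reach $\mathcal C$.

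Let $\Gamma$ be the semigroup generated by the support of the law of $H$, in the topology of uniform convergence on $S$.

$(H_4)$ The numbers $\log r$, where $r>0$ and $g(v)=rv$ for some $g\in\Gamma$ and some $v$ with $\operatorname{supp}v\in\mathcal C$, generate a dense subgroup of $\mathbb R$.

Hypothesis $(H_3)$ can often be checked by inspection.

**Proposition 2.1.** *Assume $(H_1)$ and $(H_2)$. Then $(H_3)$ holds, with $[d]\in\mathcal C$, in each of the following cases.*

*(a) The chain of supports can reach $[d]$ from every nonempty set.*

*(b) The map $J\mapsto\operatorname{supp}H(\mathbf 1_J)$ is nonrandom and has no periodic points other than $\emptyset$ and $[d]$.*

### 2.2. The main theorems

**Theorem 2.1.** *Assume $(H_1)$–$(H_4)$, and let $V$ be any solution of (1.1).*

*(i) There is a finite measure $\nu$ on $S$ such that, for every bounded continuous $f$ vanishing near the origin,*
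$$\lim_{u\to\infty}u^\xi\,\mathbf Ef(V/u)=\int_S\int_0^\infty f(rz)\,\xi r^{-\xi-1}\,dr\,\nu(dz).$$
*In particular, if $\varphi:K\to[0,\infty)$ is continuous and homogeneous of degree one, then*
$$\lim_{u\to\infty}u^\xi\,\mathbf P(\varphi(V)>u)=\nu(\varphi^\xi).$$

*(ii) The measure $\nu$ is nonzero if and only if the support of the law of $V$ contains points $x_j$ such that $|x_j|\to\infty$ and $x_j/|x_j|$ converges to a vector with live support. In that case $\nu\{z:\operatorname{supp}z=J\}>0$ for every $J\in\mathcal C$.*

*(iii) If $F\ge H$ on $\mathcal X$ and $\operatorname{supp}V$ is live with positive probability, then $\nu\ne0$.*

In case (a) of Proposition 2.1, part (ii) says that either $V$ is bounded, or all its coordinates, and their minimum, have exact Pareto tails with positive constants. For related criteria in dimension one, see Buraczewski and Damek (2017).

We next identify $\nu$. A function $k$ on $S$ is extended to $K$ by $k(rz)=r^\xi k(z)$. We write $V_n=F_n(V_{n-1})$ for the forward iterates.

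**Theorem 2.2.** *Assume $(H_1)$–$(H_4)$, and let $k$ be Hölder continuous on $S$. Then $m:=\Lambda'(\xi-)$ lies in $(0,\infty)$, and*
$$k^*(x):=\lim_{n\to\infty}\frac1n\sum_{j<n}\mathbf Ek(\Pi_jx)$$
*exists uniformly on $S$. Moreover:*

*(i) For every solution $V$,*
$$\nu(k)=\frac1{\xi m}\,\mathbf E\big[k^*(F(V))-k^*(H(V))\big].$$

*(ii) If $F$ is continuous, $V_0$ is deterministic and $V_n\Rightarrow V$, then*
$$\nu(k)=\frac1{\xi m}\lim_{n\to\infty}\frac{\mathbf Ek(V_n)}n.$$

*(iii) Suppose that $\mathbf E|V_0|^\xi<\infty$, and that $\tau\ge1$ is an integrable, possibly randomized, stopping time with $V_\tau\stackrel{\mathcal D}{=}V_0$. For the solution with law $(\mathbf E\tau)^{-1}\mathbf E\sum_{n<\tau}\delta_{V_n}$,*
$$\nu(k)=\frac1{\xi m\,\mathbf E\tau}\lim_{n\to\infty}\mathbf E\big[k^*(V_n);\ \tau>n\big].$$

**Remark 2.1.** If $d=1$ and $H(x)=Ax$, take $k^*(x)=k(x)=x^\xi$. Then (i) is Goldie's formula, and (ii) is the formula found for affine recursions by Buraczewski, Damek and Zienkiewicz (2016). When $A>0$, the expectation in (iii) equals $\mathbf E_\xi[(V_n/A_1\cdots A_n)^\xi;\tau>n]$ under the $\xi$-shifted measure. Thus (iii) extends the representation of Collamore and Vidyashankar.

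**Remark 2.2.** Suppose that $F$ is continuous and order-preserving on $K$. The backward iterates of $0$ increase, and are tight by Lemma 5.1. So they converge to a solution of (1.1), and (ii) applies to it with $V_0=0$.

## 3. Examples and applications

### 3.1. Matrices and the multivariate Letac model

For $H(x)=Ax$, Kesten assumes that the logarithms of the spectral radii of the strictly positive matrices in $\Gamma$ generate a dense group. This implies both Proposition 2.1(a) and $(H_4)$. Theorem 2.1 therefore contains his theorem for nonnegative matrices.

For (1.3), we have $H(x)_i=\max_a\min_b\sum_jA^{ab}_{ij}x_j$. The inequalities in $(H_2)$ hold with
$$\theta=1,\qquad L=1\vee\max_{i,a,b}\sum_jA_{ij}^{ab},\qquad B=L|D|+\max_{i,a,b}|\zeta_i^{ab}|.$$
Suppose that, with positive probability, all $A_{ij}^{ab}$ are positive. Then Proposition 2.1(a) applies. On this event $H$ has a strictly positive eigenvector by Brouwer's theorem, and $(H_4)$ holds if the logarithm of the eigenvalue is nonarithmetic there. Under $(H_1)$ and the two moment conditions, every unbounded solution then satisfies $\mathbf P(V_i>u)\sim C_iu^{-\xi}$ with $C_i>0$.

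### 3.2. Stochastic games and min–max networks

For (1.4), let $H$ be the continuous extension of $\exp\circ\,T\circ\log$ to $K$. Put $F=H\vee\mathbf 1$, $L=\exp(\max(r_i^{ab})^+)$ and $B=1$.

Suppose first that all $p_{ij}^{ab}\ge\theta>0$. Then $H$ vanishes on the boundary of $K$, so Proposition 2.1(b) applies. For $|y|\le1$ we have $|\Pi_ny|\le M_n(\min_iy_i)^\theta$. If $x\le y$, $|x-y|=\delta$ and $\min_iy_i>0$, then $x\ge(1-\delta/\min_iy_i)^+y$. Hence
$$|\Pi_ny-\Pi_nx|\le M_n(\min_iy_i)^\theta\min(1,\delta/\min_iy_i)\le M_n\delta^\theta.$$
Passing to $x\wedge y$ and $x\vee y$ gives the inequality in $(H_2)$ for all $x,y$.

Suppose instead that the $p_{ij}^{ab}$ are nonrandom zeros and ones. Then (1.4) is a min–max network, $H$ is $L$-Lipschitz, and we assume the condition of Proposition 2.1(b).

In both cases, $H$ has an eigenvector in $K$ whose eigenvalue is $\lim_n|H^n\mathbf 1|^{1/n}>0$ (Lemmens and Nussbaum, 2012, Chapter 5). Its support is a fixed point of the Boolean map, and so equals $[d]$. The logarithm of the eigenvalue is the mean payoff of the game with frozen coefficients. If this mean payoff is nonarithmetic, $(H_1)$ holds and $\mathbf E[L^\xi\log L]<\infty$, then Theorem 2.1 gives
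$$\mathbf P(Z_i>t)\sim C_ie^{-\xi t},\qquad 0<C_i<\infty.$$

### 3.3. The role of the hypotheses

Hypothesis $(H_3)$ cannot be dropped. Triangular matrices whose diagonal entries have the same index produce logarithmic factors (Damek and Zienkiewicz, 2018).

The geometry of the orthant also matters. Consider the circular cone $\{(t,z)\in\mathbb R\times\mathbb C:|z|\le t\}$ with the order that it induces. Put $q(t,z)=(t^2-|z|^2)^{1/2}$ and
$$g(t,z)=\begin{cases}(t,z),&|z|\le t/2,\\[2pt] \frac{2}{\sqrt3}\,q(t,z)\,\big(1,\frac z{2|z|}\big),&|z|>t/2.\end{cases}$$
For interior points, $x\le y$ holds exactly when $\log(q(y)/q(x))$ is at least the hyperbolic distance between the directions of $x$ and $y$. The map $g$ preserves $q$ and acts on directions as the nearest-point retraction onto a hyperbolic disc. That retraction is nonexpansive, so $g$ preserves order. It is also idempotent, $\frac12$-Hölder on bounded sets, and zero on the boundary.

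Let $A$ be lognormal with $\mathbf EA^\xi=2$. With probability $1/2$, let $F=H$ be $Ag$ followed by a rotation of $z$ through the angle $\log A$. Otherwise let $H=0$ and $F\equiv(1,\frac12)$. The analogues of all four hypotheses hold, since only the interior can be critical and $(1,0)$ is an eigenvector with eigenvalue $A$.

However, $V=W(1,\frac12e^{i\log W})$, where $W$ has an exact Pareto tail by the case $d=1$. The rescaled laws along $u=e^{2\pi n}$ and along $u=e^{2\pi n+\pi}$ live on disjoint spirals. So the conclusion of Theorem 2.1(i) fails.

## 4. Some results on renewal theory for homogeneous maps

Hypotheses $(H_1)$–$(H_4)$ are in force. The constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. By $(H_1)$ and Hölder's inequality, for each $s\in(0,\xi)$,
$$\mathbf E|\Pi_nx|^s\le C\rho^n|x|^s. \tag{4.1}$$

The main estimate is a Lundberg inequality for two orbits.

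**Lemma 4.1.** *There is $\beta>0$ such that, for $|x|,|y|\le1$ and $u>0$,*
$$\sup_n\mathbf E|\Pi_nx-\Pi_ny|^\xi\le C|x-y|^\beta,\qquad \mathbf P\big(\sup_n|\Pi_nx-\Pi_ny|>u\big)\le C|x-y|^\beta u^{-\xi}.$$
*Moreover, $\inf_n\mathbf E|\Pi_nx|^\xi>0$ if $\operatorname{supp}x$ is live, and $\mathbf E|\Pi_nx|^\xi\to0$ otherwise.*

For a function $k$ on $K$, define
$$Pk(x)=\mathbf Ek(Hx),\qquad Gk=\sum_{n\ge0}P^nk,\qquad k_t(x)=e^{\xi t}k(e^{-t}x).$$
The dilation $k\mapsto k_t$ commutes with $P$ and $G$.

Let $\mathcal H$ be the class of functions with $k(0)=0$ such that, for some $C$ and some $\gamma\in(0,\xi)$,
$$|k(x)-k(y)|\le C|x-y|^\gamma(|x|\vee|y|)^{\xi-\gamma}\qquad(x,y\in K). \tag{4.2}$$
A family is *bounded in* $\mathcal H$ if common $C$ and $\gamma$ can be used. Condition (4.2) is invariant under dilation and implies $|k(x)|\le C|x|^\xi$. The homogeneous members of $\mathcal H$, meaning those of degree $\xi$, are the extensions of Hölder functions on $S$.

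Let $\mathcal T$ be the class of bounded Hölder functions on $K$ that vanish near the origin.

**Lemma 4.2.** *(i) If $k\in\mathcal H$ is homogeneous, then $\{P^nk\}$ is bounded in $\mathcal H$. The limit $k^*$ exists uniformly on $S$, belongs to $\mathcal H$, and satisfies $Pk^*=k^*$.*

*(ii) We have $\sum_n\mathbf P(|\Pi_nx|>u)\le C|x|^\xi u^{-\xi}$ for all $x$ and $u>0$. Also, $Gf\in\mathcal H$ for every $f\in\mathcal T$.*

Let $h=(|\cdot|^\xi)^*$. This function preserves order. By Lemma 4.1, $h(x)>0$ exactly when $\operatorname{supp}x$ is live.

**Lemma 4.3.** *Let $\omega\in\mathbb R\setminus\{0\}$. If $k:K\to\mathbb C$ is continuous, $Pk=k$, and $k(tx)=t^{\xi+i\omega}k(x)$ for all $t>0$, then $k=0$.*

**Lemma 4.4.** *We have $m=\Lambda'(\xi-)\in(0,\infty)$. For every $x$ and $\varepsilon>0$,*
$$\mathbf E\big[|\Pi_nx|^\xi;\ \big|n^{-1}\log|\Pi_nx|-m\big|>\varepsilon\big]\to0. \tag{4.3}$$

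For $f\in\mathcal T$, the function $\bar f(x)=\int_0^\infty f(rx)r^{-\xi-1}dr$ is a homogeneous member of $\mathcal H$.

**Theorem 4.1.** *For every $f\in\mathcal T$ and $x\in K$,*
$$\lim_{t\to\infty}Gf_t(x)=\frac1m\,(\bar f)^*(x).$$

## 5. Proofs of the main results

### 5.1. Two preliminary estimates

Write $\pi$ for the law of $V$.

**Lemma 5.1.** *Let $s\in(0,\xi)$ and $\ell=G(|\cdot|^s)$. Then*
$$\mathbf E\ell(Fx)\le\ell(x)-\tfrac12|x|^s+C\qquad(x\in\mathcal X). \tag{5.1}$$
*Every solution satisfies $\mathbf E|V|^s<\infty$, and $\sup_n\mathbf E|V_n|^s<\infty$ when $V_0$ is deterministic.*

*Proof.* By (4.1), $\ell$ is continuous and homogeneous of degree $s$, with $|x|^s\le\ell(x)\le C|x|^s$ and $P\ell=\ell-|\cdot|^s$. By $(H_2)$ and dominated convergence, $\mathbf E|\ell(Fx)-\ell(Hx)|$ is $o(|x|^s)$ at infinity. It is also bounded on bounded sets. This proves (5.1).

The right side of (5.1) is at most $(1-c)\ell(x)+C$, which gives the bound for $V_n$. Summing (5.1) along the chain started at $x$ gives, for every $a>0$,
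$$\frac1n\sum_{j<n}\mathbf E\big[|V_j|^s\wedge a\big]\le a\wedge\big(2C+2\ell(x)/n\big).$$
Integrate against $\pi$, let $n\to\infty$, and then let $a\to\infty$. $\square$

Next, if $k$ satisfies (4.2), then $(H_2)$ gives
$$|k(Fx)-k(Hx)|\le C(L+B)^\xi(1+|x|)^{\xi-\gamma\theta}. \tag{5.2}$$
By Lemma 5.1, the right side is integrable when $x=V$. We write $\Delta k(x)=\mathbf E[k(Fx)-k(Hx)]$.

### 5.2. Proofs of the main theorems

*Proof of Theorems 2.1(i) and 2.2(i).* The assertions about $m$ and $k^*$ are contained in Lemmas 4.4 and 4.2.

Let $f\in\mathcal T$. By (4.1), $|Gf_t(x)|\le C_t|x|^{\xi/2}$, so $Gf_t$ is $\pi$-integrable. Since $f_t=Gf_t-PGf_t$ and $V\stackrel{\mathcal D}{=}F(V)$,
$$\mathbf Ef_t(V)=\mathbf E\big[Gf_t(F(V))-Gf_t(H(V))\big].$$
The family $\{Gf_t\}$ is bounded in $\mathcal H$ by Lemma 4.2. Theorem 4.1, (5.2) and dominated convergence now give
$$\lim_{u\to\infty}u^\xi\mathbf Ef(V/u)=m^{-1}\pi\big(\Delta(\bar f)^*\big). \tag{5.3}$$

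In particular, $u^\xi\mathbf P(|V|>u)$ is bounded. The measures $\mu_u=u^\xi\mathbf P(V/u\in\cdot)$ therefore satisfy $\mu_u(|x|>r)\le Cr^{-\xi}$. Together with (5.3), this shows that they converge to a measure $\mu$ on $K\setminus\{0\}$, when tested on bounded continuous functions vanishing near $0$.

The limit satisfies $\mu(tE)=t^{-\xi}\mu(E)$. So it has the stated product form, and it gives no mass to $\{\varphi=1\}$. This proves Theorem 2.1(i).

Finally, $\mu(f)=\xi\nu(\bar f)$. Given $k$, take $f(x)=k(x/|x|)\psi(|x|)$, where $\psi$ is Lipschitz, has compact support in $(0,\infty)$, and satisfies $\int\psi(r)r^{-\xi-1}dr=1$. Then $\bar f=k$, and (5.3) is Theorem 2.2(i). $\square$

*Proof of Theorem 2.1(ii) and (iii).* Since $(Pk)^*=k^*$ and $h^*=h$, Theorem 2.2(i) gives $\nu P=\nu$ and
$$\nu(S)=\nu(h)=\pi(\Delta h)/(\xi m).$$
If $\nu\ne0$, then $\nu$ charges directions with live support. This yields the points $x_j$. By invariance, $\nu$ then charges the directions with support $J$ for every $J\in\mathcal C$.

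Conversely, suppose that the points $x_j$ exist. By (5.2), $|\Delta h(x)|\le C(1+|x|)^s$ for some $s\in(0,\xi)$. Take $\ell$ from Lemma 5.1 for this $s$, and put $w=h-a\ell-b$. Choose $a>0$ so that $\mathbf Ew(Fx)>w(x)$ outside a ball. Then choose $b>0$ so that $w<0$ on that ball. It follows that
$$\mathbf Ew^+(Fx)\ge w^+(x)\quad\text{on }\mathcal X,$$
with strict inequality where $w>0$. The function $w^+-h$ is bounded in modulus by $a\ell+b$, so it is $\pi$-integrable. Stationarity therefore gives
$$\pi(\Delta h)=\int\big(\mathbf Ew^+(Fx)-w^+(x)\big)\,\pi(dx).$$
For large $j$ we have $h(x_j)\ge c|x_j|^\xi$, and hence $w(x_j)>0$. Since $w$ is continuous, $\pi(w>0)>0$. Thus $\pi(\Delta h)>0$.

For (iii), note that $\Delta h\ge0$. Suppose that $\pi(\Delta h)=0$, and start the chain with law $\pi$. Then
$$\mathbf E[h(V_n)\mid V_0]=h(V_0)=\mathbf E[h(\Pi_nV_0)\mid V_0].$$
Since $V_n\ge\Pi_nV_0$, this forces $h(V_n)=h(\Pi_nV_0)$ a.s. The right side tends to zero by (4.1). By stationarity $h(V)=0$ a.s., contrary to the assumption. $\square$

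*Proof of Theorem 2.2(ii) and (iii).* By telescoping,
$$\mathbf Ek(V_n)=P^nk(V_0)+\sum_{j<n}\mathbf E\big[(\Delta P^{n-1-j}k)(V_j)\big].$$
The functions $\Delta P^ik$ are continuous, and are bounded by $C(1+|x|)^s$ with a common $s<\xi$. By Lemma 4.2(i), they are relatively compact for uniform convergence on bounded sets. Weak convergence, together with Lemma 5.1 for an exponent in $(s,\xi)$, gives
$$\sup_i\big|\mathbf E(\Delta P^ik)(V_j)-\pi(\Delta P^ik)\big|\to0\quad\text{as }j\to\infty.$$
Hence
$$n^{-1}\mathbf Ek(V_n)=\pi\Big(\Delta\Big(n^{-1}\sum_{i<n}P^ik\Big)\Big)+o(1)\to\pi(\Delta k^*),$$
which proves (ii).

For (iii), Dynkin's formula and dominated convergence give
$$\mathbf Ek^*(V_{\tau\wedge n})-\mathbf Ek^*(V_0)=\mathbf E\sum_{j<\tau\wedge n}\Delta k^*(V_j)\to\mathbf E\tau\cdot\pi(\Delta k^*).$$
Since $\mathbf E[k^*(V_\tau);\tau\le n]\to\mathbf Ek^*(V_0)$, the claim follows from (i). $\square$

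## 6. Proofs of the renewal results

Throughout this section, $X_n=\Pi_nx$.

### 6.1. Returns to a compact set of directions

Let $\kappa$ be the first $n\ge0$ at which $\operatorname{supp}X_n$ lies in a critical class. The chain of supports changes class fewer than $2^d$ times. Split a path at these changes. There are polynomially many splittings, each change costs at most a factor $\mathbf EL^\xi$, and $a_n$ decays exponentially in each noncritical class. Therefore
$$\mathbf E[|X_n|^\xi;\kappa>n]\le C\rho^n|x|^\xi,\qquad\text{and hence}\qquad\mathbf E[|X_\kappa|^\xi;\kappa<\infty]\le C|x|^\xi. \tag{6.1}$$
This argument does not use $(H_3)$. Since $\Lambda(\xi)=0$, it shows that a critical class exists.

Now assume $(H_3)$, and fix a set $I\in\mathcal C$ that is maximal in $\mathcal C$ under inclusion. For $\eta>0$, let
$$R=\{z\ne0:\ \eta|z|\mathbf 1_I\le z\le|z|\mathbf 1_I\},\qquad\sigma=\inf\{n\ge1:X_n\in R\}.$$

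**Proposition 6.1.** *For some $\eta>0$, the following hold for all $x$ and $n$.*

*(a) $\mathbf E|X_n|^\xi\le C|x|^\xi$.*

*(b) $\mathbf E[|X_T|^\xi;T<\infty]\le C|x|^\xi$ for every stopping time $T$ such that $X_T\in R$ on $\{T<\infty\}$.*

*(c) $\mathbf E[|X_n|^\xi;\sigma>n]\le C\rho^n|x|^\xi$.*

*Proof. Step 1: live sets.* A critical class contains a cycle, and there are finitely many sets. So there are $n_0$ and $c_0>0$ such that, for every live $J$ and every $J'\in\mathcal C$, some $j\in[1,n_0]$ satisfies
$$\mathbf P\big(\Pi_j\mathbf 1_J\ge c_0\mathbf 1_{J'},\ M_j\le1/c_0\big)\ge c_0. \tag{6.2}$$
Choose $J'$ to attain the maximum in $a_n(\mathcal C)\ge1$. Then
$$c_0^{1+\xi}\le\mathbf E|\Pi_{n+j}\mathbf 1_J|^\xi\le(\mathbf EL^\xi)^{n_0}\,\mathbf E|\Pi_n\mathbf 1_J|^\xi.$$
Thus
$$\inf_n\mathbf E|\Pi_n\mathbf 1_J|^\xi>0\quad\text{for every live }J. \tag{6.3}$$
For all other $J$, these moments tend to zero by (6.1). This proves the last assertion of Lemma 4.1. By monotonicity, it also shows that every superset of a live set is live. Note further that a live set accessible from $\mathcal C$ belongs to $\mathcal C$.

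*Step 2: contraction away from the live directions.* For $\delta\in(0,1)$, call $x\ne0$ *good* if $x\ge\delta|x|\mathbf 1_J$ for some live $J$. If $x\in S$ is not good, then $J=\{i:x_i\ge\delta\}$ is not live, and $(H_2)$ gives
$$|\Pi_Nx|\le|\Pi_N\mathbf 1_J|+M_N\delta^\theta.$$
Choose $N$ large and then $\delta$ small. We obtain, for all $x$,
$$\mathbf E|\Pi_Nx|^\xi\le\tfrac12|x|^\xi+C|x|^\xi1_{\{x\text{ good}\}}. \tag{6.4}$$

*Step 3: reaching $R$.* Let $x$ be good, with $\operatorname{supp}x\in\mathcal C$. Apply (6.2) with $J'=I$. On the event there,
$$X_j\ge c_0\delta|x|\mathbf 1_I,\qquad|X_j|\le|x|/c_0.$$
The support of $X_j$ contains $I$, so it is live. It is a.s. accessible from $\mathcal C$, so it belongs to $\mathcal C$. By maximality it equals $I$.

Hence $X_j\in R$ with $\eta=c_0^2\delta$. On the same event, $\sigma\le j$ and $|X_\sigma|\ge|X_j|/M_j\ge\eta|x|$. Therefore
$$\mathbf E[|X_\sigma|^\xi;\sigma\le n_0]\ge c|x|^\xi. \tag{6.5}$$
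If the chain starts with support in $\mathcal C$, then every good state that it visits has support in $\mathcal C$, by Step 1. So (6.5) applies at all those states.

*Step 4: proof of (a) and (b).* Put $b_n=\mathbf E\big(\min_{i\in I}(\Pi_n\mathbf 1_I)_i\big)^\xi$. By monotonicity and homogeneity, $b_{n+j}\ge b_nb_j$. Hence $b_n^j\le\mathbf E|\Pi_{nj}\mathbf 1|^\xi$ for all $j$, and $\Lambda(\xi)=0$ gives $b_n\le1$.

For $x=\mathbf 1_I$, (6.5) now yields
$$\mathbf E[|X_n|^\xi;X_n\text{ good}]\le C\sum_{j=1}^{n_0}\mathbf E[|X_{n+j}|^\xi;X_{n+j}\in R]\le C\sum_{j=1}^{n_0}b_{n+j}\le C.$$
With (6.4), this proves (a) for $x=\mathbf 1_I$. By (6.2) with $J=I$, it follows for $x=\mathbf 1_{J'}$ with $J'\in\mathcal C$, and so for all $x$ with support in $\mathcal C$. The general case follows from (6.1).

By (6.3) and the definition of $R$, we have $\mathbf E|X_n|^\xi\ge c\,\mathbf E[|X_T|^\xi;T\le n]$. Thus (a) implies (b).

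*Step 5: proof of (c).* Let $u_n(x)=\mathbf E[|X_n|^\xi;\sigma>n]$. If $\operatorname{supp}x\in\mathcal C$, then (6.4) and (6.5) give
$$u_{n+N}(x)\le\tfrac12u_n(x)+C\,\mathbf E[|X_\sigma|^\xi;\ n<\sigma\le n+n_0].$$
Summing and using (b), we get $\sum_nu_n(x)\le C|x|^\xi$. By (6.1), this bound extends to all $x$.

By (a) and the Markov property, $u_n(x)\le Cu_j(x)$ for $j\le n$. Hence $\sup_Su_n\le C/n$. The sequence $\sup_Su_n$ is submultiplicative, so it decays exponentially. $\square$

*Proof of Proposition 2.1.* In case (b), every class other than $\{[d]\}$ is left in one step, and so is not critical.

In case (a), define $R$, $\sigma$ and $b_n$ with $I=[d]$. Every $x\ne0$ dominates $|x|\mathbf 1_{\{i\}}$ for some $i$. So, for small $\eta$, (6.5) holds for every $x$. As in Step 4, $b_n\le1$ then gives $\sup_n\mathbf E|\Pi_n\mathbf 1|^\xi<\infty$. Submultiplicativity gives $\mathbf E|\Pi_n\mathbf 1|^\xi\ge1$, so Proposition 6.1(b) follows as before. Using (6.5) again,
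$$\sum_n\mathbf E[|X_n|^\xi;\sigma>n]\le Cn_0\,\mathbf E[|X_\sigma|^\xi;\sigma<\infty]<\infty.$$
A path that stays in a class not containing $[d]$ never visits $R$. Hence no such class is critical. $\square$

### 6.2. The Lundberg inequalities and their consequences

*Proof of Lemma 4.1. Step 1: one orbit.* We first show that
$$\mathbf P\big(\sup_n|X_n|>u\big)\le C|x|^\xi u^{-\xi}. \tag{6.6}$$
For integers $j\ge0$, let
$$q_j=\sup_{|x|\le1}\mathbf P\big(|X_n|>e^j\text{ for some }n\le\sigma\big).$$
If $|x|\le1$ and $|X_n|>e^j$, then $\log L_i>j/n$ for some $i\le n$. Apply Proposition 6.1(c) before and after step $i$. This gives
$$e^{\xi j}q_j\le C\sum_{n\ge1}n\rho^n\,\mathbf E[L^\xi;\log L>j/n].$$
Since $\mathbf E[L^\xi\log L]<\infty$, it follows that $\sum_je^{\xi j}q_j<\infty$.

Let $|x|\le1$ and $i\in\mathbb Z$. By Proposition 6.1(b), the orbit visits $R\cap\{e^{i-1}<|z|\le e^i\}$ with probability at most $Ce^{-\xi i}$. By (4.1), the expected number of visits after the first is bounded by a constant.

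The first passage above $e^j$ occurs either by time $\sigma$, or during an excursion from a point of $R$ with norm at most $e^j$. Therefore
$$\mathbf P\big(\sup_n|X_n|>e^j\big)\le q_j+C\sum_{i\le j}e^{-\xi i}q_{j-i}\le Ce^{-\xi j}.$$
By homogeneity, this proves (6.6).

*Step 2: two orbits.* Both orbits lie between those of $x\wedge y$ and $x\vee y$, so we may assume $x\le y$. Put $\delta=|x-y|$ and $Y_j=\Pi_jy$. Let $\sigma$ now be the return time of $Y$ to $R$. Fix $n$ and set $T=\sigma\wedge n$. For $j\le T$, $(H_2)$ gives
$$|Y_j-X_j|\le M_n\delta^\theta.$$

On $\{\sigma\le n\}$, the definition of $R$ gives $X_\sigma\ge(1-b)Y_\sigma$, where
$$b=\min\Big(1,\frac{M_\sigma\delta^\theta}{\eta|Y_\sigma|}\Big).$$
On $\{\sigma>n\}$, put $b=1$. In both cases, monotonicity and homogeneity preserve the inequality at later times:
$$0\le Y_j-X_j\le bY_j=H_j\circ\cdots\circ H_{T+1}(bY_T)\qquad(j\ge T).$$
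By Proposition 6.1(c),
$$\mathbf E(M_n\delta^\theta)^\xi+\mathbf E|bY_T|^\xi\le C(\mathbf EL^\xi)^n\delta^{\theta\xi}+C\rho^n.$$
Take $n=\lfloor c\log(1/\delta)\rfloor$ with $c$ small. The right side is then at most $C\delta^\beta$ for some $\beta>0$. Both assertions follow by applying Proposition 6.1(a) and (6.6) to the orbit of $bY_T$. $\square$

*Proof of Lemma 4.2.* (i) By (4.2), Hölder's inequality and Lemma 4.1,
$$|P^nk(x)-P^nk(y)|\le C|x-y|^{\beta\gamma/\xi}\qquad(|x|,|y|\le1).$$
So the orbit of $k$ is bounded in $\mathcal H$ and relatively compact in $C(S)$. The operator $P$ is power bounded on $C(S)$. By the mean ergodic theorem, the Cesàro averages converge uniformly to a fixed point of $P$.

(ii) Let $|x|\le1$, $X^*=\sup_n|X_n|$ and $N_x=\#\{n:|X_n|>u\}$. Observe that $N_x^2\le\sum_n(2n+1)1_{\{|X_n|>u\}}$. Apply this inequality and (4.1) from the first passage above $u$, and then use (6.6):
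$$\mathbf EN_x\le\mathbf EN_x^2\le C\,\mathbf E\big[(X^*/u)^{\xi/2};X^*>u\big]\le Cu^{-\xi}.$$

Let $f\in\mathcal T$ have Hölder exponent $\alpha$. After a dilation, we may assume that $f$ vanishes on the unit ball. For $|y|\le1$ and $\varepsilon>0$,
$$\sum_n|f(\Pi_nx/u)-f(\Pi_ny/u)|\le C(N_x+N_y)\big(\varepsilon^\alpha+1_{\{\sup_n|\Pi_nx-\Pi_ny|>\varepsilon u\}}\big).$$
By the Cauchy–Schwarz inequality and Lemma 4.1,
$$u^\xi|Gf(x/u)-Gf(y/u)|\le C\varepsilon^\alpha+C\big(\varepsilon^{-\xi}|x-y|^\beta\big)^{1/2}.$$
Take $\varepsilon=|x-y|^{\beta/(2\xi)}$. Since $u>0$ is arbitrary, this proves (4.2) for $Gf$. $\square$

### 6.3. Aperiodicity and the law of large numbers

We use the following theorem of Akian, Gaubert, Lemmens and Nussbaum (2006).

*If $g:[0,\infty)^d\to[0,\infty)^d$ is continuous, order-preserving and homogeneous, then every bounded orbit of $g$ converges to a periodic orbit. The period is bounded by a number depending only on $d$.*

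Thus there is an integer $p=p(d)$ such that $g^{np}(x)$ converges whenever the orbit of $x$ is bounded. This property fails for the circular cone of Section 3.3.

*Proof of Lemma 4.3.* Suppose that $k\ne0$. By optional stopping and Proposition 6.1,
$$k(x)=\mathbf E[k(X_\sigma);\sigma<\infty],$$
and the same identity holds for $h$. The ratio $|k|/h$ attains its maximum over the compact set $R\cap S$ at a point $x_0$. After multiplying $k$ by a constant, we therefore have $|k|\le h$ on $K$ and $k(x_0)=h(x_0)$.

Let $E=\{x:k(x)=h(x)\}$, a closed set. For $x\in E$, the nonnegative variable $h(Hx)-\operatorname{Re}k(Hx)$ has mean zero, so $Hx\in E$ a.s. It follows that $g(E)\subset E$ for every $g\in\Gamma$. Since $x_0\in E$, it also follows that every $J\in\mathcal C$ is the support of some point of $E$.

Let $g(v)=rv$ as in $(H_4)$, and take $x\in E$ with the same support as $v$. Then $cv\le x\le Cv$, and the orbit of $x$ under $g/r$ stays between these bounds. Hence $y_n=(g/r)^{np}(x)$ converges to a point $y\ge cv$, and $h(y)>0$. Since $r^{np}y_n\in E$,
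$$r^{i\omega np}\,k(y_n)=h(y_n).$$
So the sequence $r^{i\omega np}$ converges, which forces $r^{i\omega p}=1$. All the numbers $\log r$ thus lie in $(2\pi/\omega p)\mathbb Z$. This contradicts $(H_4)$. $\square$

*Proof of Lemma 4.4.* We first prove (4.3) with some constant $m$, and then identify $m$.

*Step 1: a change of measure.* If $h(x)>0$, let $\mathbf Q_x$ be the law of the sequence $(H_j)$ that has density $h(X_n)/h(x)$ on the first $n$ maps. Under $\mathbf Q_x$, the directions $X_n/|X_n|$ form a Markov chain. By Proposition 6.1(c), this chain visits $R$ a.s.

Let $\lambda$ be a weak limit point of the measures $k\mapsto n^{-1}\sum_{j<n}P^jk(\mathbf 1)$ on $S$. Then $\lambda P=\lambda$ and $\lambda(h)=h(\mathbf 1)>0$. Hence $h\lambda/\lambda(h)$ is a stationary law for the chain of directions, and it must charge $R$. Under this law the increments of $\log|X_n|$ are integrable, because $h\le C|\cdot|^\xi$ and $\mathbf E[L^\xi\log L]<\infty$.

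By the ergodic theorem for stationary Markov chains, there are $x_0\in R$ and a finite constant $m$ such that
$$n^{-1}\log|\Pi_nx_0|\to m\qquad\mathbf Q_{x_0}\text{-a.s.}$$
Any $y\in R$ satisfies $cx_0\le y\le Cx_0$, and these bounds persist along the orbits. Since $h$ preserves order, $\mathbf Q_y\le C\mathbf Q_{x_0}$. So the same limit holds for the orbit of $y$ under $\mathbf Q_y$. By the Markov property at $\sigma$, it holds for the orbit of $x$ under $\mathbf Q_x$ whenever $h(x)>0$.

*Step 2: proof of (4.3).* Fix $l\ge1$. By Proposition 6.1, paths with no visit to $R$ during $(n-l,n]$ contribute at most $C\rho^l$ to the expectation in (4.3). Let $j\in(n-l,n]$. Since $|z|^\xi\le Ch(z)$ on $R$, Step 1 gives
$$\mathbf E\big[|X_n|^\xi;\ X_j\in R,\ |j^{-1}\log|X_j|-m|>\varepsilon/2\big]\to0.$$
Also,
$$\mathbf E\big[|X_n|^\xi;\ \big|\log|X_n|-\log|X_j|\big|>\sqrt n\,\big]\le C\,\mathbf E[M_l^\xi;\log M_l>\sqrt n]+Ce^{-\xi\sqrt n}\to0.$$
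Letting $n\to\infty$ and then $l\to\infty$ proves (4.3).

*Step 3: the value of $m$.* Since $\mathbf E|\Pi_n\mathbf 1|^\xi\ge1$, (4.3) gives $\Lambda(s)\ge-(\xi-s)m$ for $0<s<\xi$. Hence $m>0$ and $\Lambda'(\xi-)\le m$.

Next, if $a_n\to a>0$, then
$$\mathbf E\Big|\,|X_n|^{\xi-a_n/n}-e^{-am}|X_n|^\xi\Big|\to0. \tag{6.7}$$
On $\{|X_n|>1\}$ this follows from (4.3), and on the complement it follows from (4.1). Submultiplicativity now gives
$$n\Lambda(\xi-a/n)\le\log\mathbf E|\Pi_n\mathbf 1|^{\xi-a/n}\le\log C-am+o(1),$$
with $C$ independent of $a$. Let $n\to\infty$, divide by $a$, and let $a\to\infty$. We obtain $\Lambda'(\xi-)\ge m$. $\square$

### 6.4. Proof of Theorem 4.1

We use a theorem of Fréchet (1941).

*If the forward translates of a bounded continuous function on a half-line are relatively compact in the uniform norm, then the function is the sum of a Bohr almost periodic function and a function that tends to zero.*

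Fix $x\ne0$ and put $a(t)=Gf_t(x)$. Define measures $U_t$ on $K\setminus\{0\}$ by
$$U_t(k)=e^{\xi t}\sum_{n\ge0}\mathbf Ek(e^{-t}X_n).$$
Then $a(t+r)=U_t(f_r)$. By Lemma 4.2(ii),
$$U_t(|y|>v)\le Cv^{-\xi}\quad\text{for all }t\text{ and all }v>0. \tag{6.8}$$

*Step 1: compactness of the translates.* Let $\chi:K\to[0,1]$ be continuous, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Define
$$\Phi k(y)=\mathbf E\big[(\chi(Hy)-\chi(y))\,k(Hy)\big].$$
Choose $r_0$ so that $\chi f_r=f_r$ for $r\ge r_0$. For such $r$, and $k=Gf_r$,
$$f_r=\chi(k-Pk)=\big(\chi k-P(\chi k)\big)+\Phi k.$$
When $U_t$ is applied, the term in parentheses telescopes. This is justified by (4.1), since $|k(y)|\le C_r|y|^{\xi/2}$. The result is $e^{\xi t}(\chi k)(e^{-t}x)$, which vanishes for $t\ge\log|x|$. Hence
$$a(t+r)=U_t(\Phi Gf_r)\qquad(t\ge\log|x|,\ r\ge r_0). \tag{6.9}$$

The family $\{Gf_r\}$ is bounded in $\mathcal H$. So, uniformly in $r$,
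$$|\Phi Gf_r(y)|\le\begin{cases}C|y|^\xi\,\mathbf E[L^\xi;L>1/|y|],&|y|\le1,\\ C,&|y|>1.\end{cases}$$
By (6.8), the part of (6.9) that comes from outside $\{e^{-j}\le|y|\le e^j\}$ is at most
$$C\sum_{i\ge j}\mathbf E[L^\xi;\log L>i]+Ce^{-\xi j}.$$
This tends to zero as $j\to\infty$, uniformly in $t$ and $r$.

By the Arzelà–Ascoli theorem, every sequence of values of $r$ has a subsequence along which $Gf_r$ converges locally uniformly. By dominated convergence, so does $\Phi Gf_r$. Along this subsequence, (6.9) converges uniformly in $t$. Fréchet's theorem shows that $a(t)$ is an almost periodic function plus $o(1)$.

*Step 2: the frequencies.* By Step 1, the limit
$$k^{(\omega)}(x)=\lim_{T\to\infty}\frac1T\int_0^Te^{i\omega t}Gf_t(x)\,dt$$
exists for all $x$ and all real $\omega$. It belongs to $\mathcal H$. The identity $Gf_t(e^rx)=e^{\xi r}Gf_{t-r}(x)$ shows that it is homogeneous of degree $\xi+i\omega$. It is fixed by $P$, because $Gf_t(x)-PGf_t(x)=f_t(x)$ vanishes for large $t$.

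By Lemma 4.3, $k^{(\omega)}=0$ for $\omega\ne0$. An almost periodic function is determined by its Fourier coefficients. Therefore $a(t)\to k^{(0)}(x)$.

*Step 3: the value of the limit.* For $t<0$ we have $|a(t)|\le Ce^{\xi t/2}$. Hence
$$k^{(0)}(x)=\lim_{\varepsilon\downarrow0}\varepsilon\int_{\mathbb R}e^{-\varepsilon t}a(t)\,dt.$$
As $\varepsilon\downarrow0$, uniformly in $y\ne0$,
$$\int_{\mathbb R}e^{-\varepsilon t}f_t(y)\,dt=|y|^{-\varepsilon}\big(\bar f(y)+o(1)|y|^\xi\big).$$
Interpolating between the exponents $\xi/2$ and $\xi$ gives $\mathbf E|X_n|^{\xi-\varepsilon}\le Ce^{-c\varepsilon n}$. It follows that
$$k^{(0)}(x)=\lim_{\varepsilon\downarrow0}\varepsilon\sum_n\mathbf E\big[|X_n|^{-\varepsilon}\bar f(X_n)\big].$$
By (6.7), we may replace $|X_n|^{-\varepsilon}$ by $e^{-\varepsilon mn}$. Indeed, the error at $n=\lfloor v/\varepsilon\rfloor$ tends to zero for each $v>0$ and is bounded by $Ce^{-cv}$. Since Cesàro convergence implies Abel convergence,
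$$k^{(0)}(x)=\lim_{\varepsilon\downarrow0}\varepsilon\sum_ne^{-\varepsilon mn}P^n\bar f(x)=m^{-1}(\bar f)^*(x).\qquad\square$$

## 7. A generalization to maps that do not preserve order

Smoothness of the transition law can take the place of monotonicity. For linear maps, a density assumption plays a similar role in Alsmeyer and Mentemeier (2012).

**Theorem 7.1.** *Let $K$ be any closed cone in $\mathbb R^d$, and let $H:K\to K$ be continuous and homogeneous. Assume $(H_1)$, $(H_2)$ and $\mathbf EL^q<\infty$ for some $q>\xi$. Assume also:*

*(a) For some $p\ge1$, the total variation distance between the laws of $\Pi_px$ and $\Pi_py$ is at most $C|x-y|^\theta$ whenever $|y|\le|x|=1$.*

*(b) From every $x\ne0$, the direction of $\Pi_nx$ enters every nonempty open subset of $S$ with positive probability.*

*Then the conclusions of Theorems 2.1(i) and 2.2 hold, and $\nu\ne0$ if and only if $V$ is unbounded.*

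*Proof.* It suffices to prove Lemmas 4.2–4.4 and to show that $(|\cdot|^\xi)^*>0$ on $S$. Section 6.4 and the relevant parts of Section 5 then apply unchanged.

By (a), a maximal coupling and Hölder's inequality, $P^p$ maps the measurable functions with $|k|\le|\cdot|^\xi$ into a bounded subset of $\mathcal H$. Thus $P^p$ is a compact positive operator on $C(S)$ with spectral radius one. The Krein–Rutman theorem gives a nonzero fixed function $h_0\ge0$. Then $h_1=\sum_{j<p}P^jh_0$ is fixed by $P$, and is strictly positive on $S$ by (b).

The martingale $h_1(X_n)$ is comparable to $|X_n|^\xi$. This bounds $\mathbf E|X_n|^\xi$ above and below, and Doob's inequality gives (6.6). The first estimate of Lemma 4.2(ii) follows as before, so $|Gf|\le C|\cdot|^\xi$ for $f\in\mathcal T$. Now $\mathcal T\subset\mathcal H$, and $P$ preserves $\mathcal H$ by $(H_2)$. The rest of Lemma 4.2 follows from the identities
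$$P^nk=P^p(P^{n-p}k),\qquad Gf=\sum_{j<p}P^jf+P^pGf.$$

For Lemma 4.3, normalize a nonzero $k$ so that $|k|\le h_1$ and $k(x)=h_1(x)$ at some $x\in S$. Then $k=t^{i\omega}h_1$ at $\Pi_p(tx)$ a.s. For $t<1$ close to $1$, the laws of $\Pi_px$ and $\Pi_p(tx)$ are therefore mutually singular away from the origin. Their distance is at least $\mathbf P(\Pi_px\ne0)>0$, which contradicts (a).

For Lemma 4.4, define $\mathbf Q_x$ using $h_1$. The $p$-step kernel of the directions is strong Feller, so distinct ergodic laws have disjoint supports. By (b), every stationary law has full support. The stationary law is thus unique, and Cesàro averages of continuous functions converge uniformly to constants.

Under $\mathbf Q_x$, the increments of $\log|X_n|$ have bounded conditional second moments, and their conditional mean is a continuous function of the direction. Chebyshev's inequality, applied to blocks of a large fixed length, gives (4.3) for some $m$, uniformly in $x\in S$. Step 3 of the proof of Lemma 4.4, with a supremum over $S$ in place of $x=\mathbf 1$, identifies $m$. $\square$

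For example, let $F(x)=(Wx+b)^+$ on $[0,\infty)^d$, where $W$ has any nondegenerate Gaussian law on $\mathbb R^{d\times d}$. For $x\ne0$, the vector $Wx$ is nondegenerate Gaussian, with parameters depending smoothly on $x$. So (a) and (b) hold with $p=1$. Under $(H_1)$ and $\mathbf E|b|^\xi<\infty$, every unbounded stationary law of this rectified linear network has an exact Pareto tail.

## 8. Concluding remarks

For order-preserving recursions on the orthant, linearity is not needed in Kesten's theorem, and the one-dimensional formulas for the constant carry over. Directions need not merge. When they do not, the dependence on the initial direction is recorded by the functions $k^*$.

We have not treated systems with several critical classes, where logarithmic corrections can occur. The compactness argument also gives no rate of convergence.

## References

Akian, M., Gaubert, S. and Hochart, A. (2015). Ergodicity conditions for zero-sum games. *Discrete Contin. Dyn. Syst.* **35**.

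Akian, M., Gaubert, S., Lemmens, B. and Nussbaum, R. (2006). Iteration of order preserving subhomogeneous maps on a cone. *Math. Proc. Cambridge Philos. Soc.* **140**.

Alsmeyer, G. (2016). On the stationary tail index of iterated random Lipschitz functions. *Stochastic Process. Appl.* **126**.

Alsmeyer, G., Brofferio, S. and Buraczewski, D. (2023). Asymptotically linear iterated function systems on the real line. *Ann. Appl. Probab.* **33**.

Alsmeyer, G. and Mentemeier, S. (2012). Tail behaviour of stationary solutions of random difference equations: the case of regular matrices. *J. Difference Equ. Appl.* **18**.

Buraczewski, D. and Damek, E. (2017). A simple proof of heavy tail estimates for affine type Lipschitz recursions. *Stochastic Process. Appl.* **127**.

Buraczewski, D., Damek, E. and Zienkiewicz, J. (2016). On the Kesten–Goldie constant. *J. Difference Equ. Appl.* **22**.

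Cline, D. B. H. (2007). Regular variation of order 1 nonlinear AR-ARCH models. *Stochastic Process. Appl.* **117**.

Cline, D. B. H. and Pu, H. H. (2004). Stability and the Lyapounov exponent of threshold AR-ARCH models. *Ann. Appl. Probab.* **14**.

Collamore, J. F. and Mentemeier, S. (2018). Large excursions and conditioned laws for recursive sequences generated by random matrices. *Ann. Probab.* **46**.

Collamore, J. F. and Vidyashankar, A. N. (2013). Tail estimates for stochastic fixed point equations via nonlinear renewal theory. *Stochastic Process. Appl.* **123**. arXiv:1103.2317.

Damek, E. and Zienkiewicz, J. (2018). Affine stochastic equation with triangular matrices. *J. Difference Equ. Appl.* **24**.

Fréchet, M. (1941). Les fonctions asymptotiquement presque-périodiques. *Revue Sci.* **79**.

Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1**.

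Guivarc'h, Y. and Le Page, É. (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. *Ann. Inst. Henri Poincaré Probab. Stat.* **52**.

Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131**.

Kesten, H. (1974). Renewal theory for functionals of a Markov chain with general state space. *Ann. Probab.* **2**.

Lelarge, M. (2008). Tail asymptotics for discrete event systems. *Discrete Event Dyn. Syst.* **18**.

Lemmens, B. and Nussbaum, R. (2012). *Nonlinear Perron–Frobenius Theory.* Cambridge University Press.

Merlet, G. Limit theorems for iterated random topical operators. Preprint.

Mirek, M. (2011). Heavy tail phenomenon and convergence to stable laws for iterated Lipschitz maps. *Probab. Theory Related Fields* **151**.

Toomey, F. (2002). Large deviations of products of random topical operators. *Ann. Appl. Probab.* **12**.
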